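\documentclass[oneside]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\Proof}{\medskip\noindent\emph{Proof: }}
\newcommand{\cqfd}{\hfill $\Box$\medskip}
\newcommand{\M}{\mathcal M}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vt}{\vartheta}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\tri}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title{Half-lattice paths and the non-unitary dilute $A$ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the ordered limit of the spectrum of the corner transfer
matrices of the restricted $A^{(2)}_2$ (dilute $A$) face models
throughout the range $0<\lambda<\pi/3$ of the crossing parameter.
Its generating function is a $q$-trinomial finitization of a Virasoro
character. The minimal models $\M(p,p')$ that occur are those associated
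with the perturbations $\phi_{2,1}$ for $p'/p<2$, $\phi_{1,2}$ for
$p'/p<3/2$, and $\phi_{1,5}$ for $2<p'/p<6$.
For $\lambda=\pi/(4t+2)$ the matrix becomes diagonal, and its entries are
given by the weights of the half-lattice paths for $\M(p,2p\pm1)$.
For general $\lambda$ the Boltzmann weights can diverge in the ordered
limit, so that the usual method fails. We show that the eigenvalues
converge nevertheless, and that an analytic continuation in $\lambda$
reduces their calculation to the half-lattice case.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the lattice models that lie behind the path
descriptions of the Virasoro characters
\begin{equation}\label{Eq:Rocha}
\chi^{p,p'}_{r,s}=\frac1{(q)_\infty}\sum_{j\in\ZZ}
\bigl(q^{j^2pp'+j(p'r-ps)}-q^{(jp+r)(jp'+s)}\bigr)
\end{equation}
of the minimal models $\M(p,p')$, where $(q)_n=\prod_{i=1}^n(1-q^i)$.
We use \eqref{Eq:Rocha} also for half-integer $p$, and note that
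\begin{equation}\label{Eq:Switch}
\chi^{p,p'}_{r,s}=\chi^{p',p}_{s,r}=\chi^{p'/2,2p}_{s/2,2r}.
\end{equation}

Each integrable perturbation of $\M(p,p')$ \cite{Zam} is expected to be
realised by a solvable lattice model, whose corner transfer matrix (CTM)
\cite{Bax} has a spectrum counted by \eqref{Eq:Rocha}. For the
perturbation $\phi_{1,3}$, this spectrum was found by Andrews, Baxter and
Forrester \cite{ABF} in the unitary cases, and by Forrester and Baxter
\cite{FB} in general. In the ordered limit their CTM is diagonal, and its
entries define the weights of the RSOS paths.

The perturbations $\phi_{1,2}$, $\phi_{2,1}$ and $\phi_{1,5}$ are
associated with the $A_2^{(2)}$ face models of Kuniba \cite{Kun} and the
dilute $A$ models \cite{WNS,Roche}. Warnaar, Pearce, Seaton and Nienhuis
\cite{WPSN} solved the unitary dilute $A$ models with an odd number of
heights. They also listed the non-unitary restrictions, for which, as far
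as we know, no counterpart of \cite{FB} has been obtained.

Two combinatorial developments point to such a counterpart. Berkovich,
McCoy and Pearce \cite{BMP} attached $q$-trinomial finitizations of
\eqref{Eq:Rocha} to $\phi_{2,1}$ and $\phi_{1,5}$. Later, the
half-lattice paths \cite{JM,BMW1} were found to describe the characters
of $\M(p,2p\pm1)$. Blondeau-Fournier, Mathieu and Welsh anticipated in
\cite{BMW1} that these paths arise from lattice models for $\phi_{2,1}$
and $\phi_{1,5}$. In \cite{BMW2} they related them to the level one
crystal of $A^{(2)}_2$ \cite{KMN}, and gave their generating functions in
terms of $q$-trinomials. The paths for $\M(p,2p+1)$ have also been
obtained from fused Forrester--Baxter models \cite{FPV}.

Our main result, Theorem \ref{Thm:Main}, gives the ordered limit of the
CTM spectrum for the restricted $A_2^{(2)}$ models with any crossing
parameter $0<\lambda<\pi/3$. Theorem \ref{Thm:Half} identifies the models
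among these whose configuration sums are the half-lattice sums.

The method of \cite{ABF,FB,WPSN} cannot prove Theorem \ref{Thm:Main},
because the Boltzmann weights need not have an ordered limit. An example
is given in Section \ref{Sec:Orders}. We therefore study the traces of
the powers of the CTM. In Section \ref{Sec:Mirrors}, we show that the
poles of the weights cancel in these traces, and that the restricted
traces are alternating sums of unrestricted ones. That argument is
modelled on Soergel's bimodules \cite{Soe}, and its role resembles that
of the resonance relations of Felder and Varchenko \cite{FV} for
$A_1^{(1)}$. In Section \ref{Sec:Cont}, a convexity argument shows that,
up to an explicit factor, the limit of an unrestricted trace does not
depend on $\lambda$. It may thus be found at small $\lambda$, where it is
the sum over half-lattice paths evaluated in Section \ref{Sec:Half}.

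\section{Dilute $A$ models}

\subsection{Specification}\label{Sec:Spec}

Let $\theta_1$ and $\theta_4$ be the Jacobi theta functions of nome
$e^{-\epsilon}$. Put $[x]=\theta_1(\pi x)$, and let $\vt(x)$ be either
$\theta_4(\pi x)$ or $[x]$. Write the crossing parameter as
$\lambda=\pi\ell$ and the spectral parameter as $u=\pi v$. For
$a\in\ZZ$, set
\begin{gather*}
z_a=z_0+2\ell a,\qquad G(x)=\frac{[2x]}{\vt(x)},\qquad S_a=(-1)^aG(z_a),\\
R(\zeta)=-\frac{G(\zeta+2\ell)}{G(\zeta)},\qquad
\rho=\frac{[3\ell-v]}{[3\ell]},\qquad
\tau=\frac{[v][\ell-v]}{[2\ell][3\ell]}.
\end{gather*}
Throughout, $e=\pm1$ and $\zeta=ez_a$, so that $R(\zeta)=S_{a+e}/S_a$.

A \emph{path} is a sequence of integer heights whose steps are $0$ or
$\pm1$. A face weight is attached to a pair of three-term paths that
differ at most in their middle height. It is unchanged on exchanging the
two paths, or on reversing both. The diagonal weights are
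\begin{align*}
(a-e,a,a+e):&& W_1&=\rho\,\frac{[2\ell-v]}{[2\ell]},\\
(a,a,a+e):&& W_2&=\rho\,\frac{\vt(\zeta+\ell-v)}{\vt(\zeta+\ell)},\\
(a,a+e,a):&& W_3&=\rho\,\frac{[2\zeta+2\ell+v]}{[2\zeta+2\ell]}
 +R(\zeta)\frac{[v][2\zeta-\ell+v]}{[3\ell][2\zeta+2\ell]},\\
(a,a,a):&& W_4&=\frac{[6\ell-v][3\ell+v]}{[6\ell][3\ell]}
 -\rho\,\frac{[v]}{[6\ell]}\sum_{e=\pm1}R(\zeta)
 \frac{\vt(\zeta-5\ell)}{\vt(\zeta+\ell)}.
\end{align*}
Fix square roots $S_a^{1/2}$ and $r_a=\vt(z_a+\ell)^{1/2}$. The
off-diagonal weights are then
\begin{align*}
(a,a,a+1)\leftrightarrow(a,a+1,a+1):&&
 W_5&=\rho\,\frac{[v]}{[2\ell]}\,\frac{r_{a-1}r_{a+1}}{r_a^2},\\
(a,a,a)\leftrightarrow(a,a+e,a):&&
 W_6&=\frac{S_{a+e}^{1/2}}{S_a^{1/2}}\,
 \frac{[v]\,\vt(\zeta-2\ell+v)}{[3\ell]\,\vt(\zeta+\ell)},\\
(a,a+1,a)\leftrightarrow(a,a-1,a):&&
 W_7&=-\tau\,\frac{S_{a-1}^{1/2}S_{a+1}^{1/2}}{S_a}.
\end{align*}
These are the weights of \cite{Kun}, in the form \cite[(3.1)]{WPSN}, with
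$z_0$ arbitrary. The two choices of $\vt$ are related by a shift of $z_0$
by a half-period. For fixed outer heights, the weights form a matrix
$W(v)$ indexed by the middle height. It satisfies the inversion relation
\cite{Kun}, \cite[(3.5)]{WPSN}
\begin{equation}\label{Eq:Inv}
W(v)\,W(-v)=W_1(v)W_1(-v)\,\mathrm{Id}.
\end{equation}

We consider two types of restricted model, each labelled by a pair
$(T,T')$.
\begin{description}
\item[Type I] $T\ge3$ and $T'$ are coprime integers with
$\frac23<T'/T<2$. Here $\vt(x)=\theta_4(\pi x)$ and
$z_0\in\{0,\frac12\}$.
\item[Type II] $T=p'/2$ and $T'=2p$, where $p\ge2$ and $p'$ are coprime
with $2<p'/p<6$. Here $\vt(x)=[x]$ and $z_0=\frac12$.
\end{description}
In both cases
\[
\ell=\frac12-\frac{T'}{4T},\qquad\text{so that}\qquad 0<\lambda<\frac\pi3 .
\]
A path is \emph{restricted} if its heights satisfy $0<a<T$ and it has no
flat step at height $T-\frac12$. Type I comprises the models
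\cite[(3.8)]{WPSN} in this range of $\lambda$, with $z_0$ selecting the
sign of the nome. Restrictions with $\theta_1$ in place of $\theta_4$ go
back to \cite{Kun}.

\subsection{Corner transfer matrices}

Fix $L\ge1$ and heights $a$ and $b$. Consider the paths
$(a_0,\dots,a_{L+1})$ with $a_0=a$ and $a_L=a_{L+1}=b$. For $1\le j\le L$,
let $X_j$ be the matrix, indexed by these paths, that applies the face
weights to $(a_{j-1},a_j,a_{j+1})$. Since $a_L$ is fixed, $X_L$ is
diagonal. Put
\[
\kappa=\pi^2/\epsilon,\qquad w=e^{-2\kappa v}.
\]
The (normalised) CTM is
\begin{equation}\label{Eq:CTM}
A=w^{3\ell L(L+1)/2}\,F_1F_2\cdots F_L,\qquad F_j=X_LX_{L-1}\cdots X_j .
\end{equation}
The restricted CTM is defined in the same way using only restricted
paths. The \emph{ordered limit} is the limit $\kappa\to\infty$ with $L$
and $w$ fixed, where $w>0$ and $w\ne1$.

Define the $q$-trinomials \cite{AB}
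\[
U(L,d)=\sum_{k}q^{k(k+d)}\tri{L}{k,k+d},\qquad
\tri{L}{i,k}=\frac{(q)_L}{(q)_i(q)_k(q)_{L-i-k}},
\]
where the latter vanishes unless $i,k,L-i-k\ge0$. They are even in $d$,
and tend to $1/(q)_\infty$ as $L\to\infty$.

\begin{theorem}\label{Thm:Main}
Take a model of type I or II, and integers $0<a<T$ and $0<s<T'$ with
$s\equiv2z_0+1\pmod 2$. In type I, assume $s\ne T'/2$. Let $b$ be the
integer nearest to $sT/T'$, and put $\Delta(x)=(T'x-Ts)^2/4TT'$. Define
\begin{equation}\label{Eq:Fin}
\begin{split}
\chi_{a,s}(L)=\sum_{j\in\ZZ}\Bigl(&q^{j^2TT'+j(T'a-Ts)}\,U(L,a-b+2jT)\\
&-q^{(jT+a)(jT'+s)}\,U(L,a+b+2jT)\Bigr).
\end{split}
\end{equation}
In the ordered limit, the eigenvalues of the restricted CTM converge to
numbers $w^{\Delta(a)-\Delta(b)+n}$ with $n\in\ZZ$. The multiplicity of
each is the coefficient of $q^n$ in $\chi_{a,s}(L)$.
\end{theorem}

As $L\to\infty$, the polynomial $\chi_{a,s}(L)$ tends to
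$\chi^{T,T'}_{a,s}$. By \eqref{Eq:Switch}, this is a character of
$\M(T,T')$ or $\M(T',T)$ in type I, and is $\chi^{p,p'}_{s/2,2a}$ in
type II.

The hypotheses ensure that $sT/T'\notin\ZZ+\frac12$, and that
$0<b<T-\frac12$. Since $z_b=(z_0+b-\frac s2)+(Ts-T'b)/2T$, with the first
term in $\ZZ+\frac12$, the fractional part $z$ of $z_b$ satisfies
\begin{equation}\label{Eq:Window}
\ell<z<1-\ell,\qquad
\Delta(b+d)-\Delta(b)=(\tfrac12-\ell)d^2+(\tfrac12-z)d .
\end{equation}
The weights have period $1$ in $z_b$, so we may take $z_b=z$.

\subsection{Useful gauge transformations}\label{Sec:Gauge}

For a function $\psi$ of the height and a three-term path
$\pi=(a,b,c)$, write $\psi''(\pi)=\psi(a)-2\psi(b)+\psi(c)$.

\begin{lemma}\label{Lem:Gauge}
If the weight of each pair $(\pi,\pi')$ is multiplied by
$w^{(\psi''(\pi)+\psi''(\pi'))/2}$, then \eqref{Eq:Inv} is preserved, and
$A$ is multiplied by $w^{\psi(a)-\psi(b)}$.
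\end{lemma}

\Proof
The first claim is clear. Let $D_j$ be the diagonal matrix
$w^{\psi(a_j)}$, which commutes with $X_i$ for $i\ne j$. Then $X_j$ is
replaced by $D_{j-1}D_{j+1}\,D_j^{-1}X_jD_j^{-1}$. For $0<j<L$, exactly
two factors $X_{j\pm1}$ lie between consecutive factors $X_j$ in
\eqref{Eq:CTM}. One more precedes the first, and one follows the last.
So all the $D_j$ with $0<j<L$ cancel, leaving $D_0D_L^{-1}$.
\cqfd

We apply this in two ways. Put $Q=e^{-2\kappa}$, so that $w=Q^v$, and let
\[
\ang x=Q^{-x/2}\prod_{n\ge1}(1-Q^{n-1+x})(1-Q^{n-x})(1-Q^n),\qquad
\omega=\frac{2\pi i}{\log Q}.
\]
This function is odd, with simple zeros on $\ZZ+\omega\ZZ$. By the
conjugate modulus transformation, $\theta_1(\pi x)$ and $\theta_4(\pi x)$
are constant multiples of $e^{-\kappa x^2}\ang x$ and
$e^{-\kappa x^2}\ang{x+\omega/2}$. Let $\tilde W$ denote the weights
built from $[x]=\vt(x)=\ang x$, with $z_a$ shifted by $\omega/2$ in the
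$\theta_4$ case. Let $\tilde A$ be the corresponding product
$F_1\cdots F_L$.

In each term of each weight, add the squares of the arguments in the
numerator and subtract those in the denominator, halving those under a
square root. The result is always
\begin{equation}\label{Eq:Squares}
2v^2-6\ell v-v\bigl(\psi''(\pi)+\psi''(\pi')\bigr),\qquad
\psi(b+d)=\ell d^2+z_bd .
\end{equation}
Hence, for both restricted and unrestricted paths,
\begin{equation}\label{Eq:Conj}
A=e^{-\kappa v^2L(L+1)}\,w^{-\ell d^2-z_bd}\,\tilde A,\qquad d=a-b .
\end{equation}
The first factor tends to $1$ in the ordered limit.

Next, let $z_*$ be a half-period, with $2z_*\in n+\omega\ZZ$ and
$n\in\ZZ$. Then $\ang{x+2z_*}$ is proportional to $Q^{-nx}\ang x$. The
function $Q^{nx/2}\ang{x+z_*}$ is proportional to $\ang x$ if
$z_*\in\ZZ+\omega\ZZ$, and is even otherwise. Shifting every $z_a$ by
$z_*$ in $\tilde W$ amounts to taking this function for $\vt$, and
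applying Lemma \ref{Lem:Gauge} with $\psi(a)=na/2$. In studying poles, we
may therefore move any half-period to the origin.

\subsection{The size of the weights}\label{Sec:Orders}

Let $\{x\}$ be the fractional part of $x$. Put $B(x)=\{x\}(1-\{x\})$ and
$g(x)=x^2+B(x)$, so that $g$ is linear with slope $2n+1$ on $[n,n+1]$.
Let $Q\to0$ with $w$ fixed, and suppose that $|Q^x|=|Q|^{\bar x}$ for a
fixed real $\bar x$. From the product formula,
$\ang{x+kv}=O(|Q|^{-g(\bar x)/2})$. If $\bar x\notin\ZZ$, then
\begin{equation}\label{Eq:Asym}
|\ang x|\sim|Q|^{-g(\bar x)/2},\qquad
\frac{\ang{x+kv}}{\ang x}\to w^{-k(\lfloor\bar x\rfloor+1/2)} .
\end{equation}
These estimates are uniform in the phases of $Q$ and $Q^x$.

Suppose that no argument in a denominator has integer $\bar x$, and drop
the bars. Then $\tilde W_1$, $\tilde W_2$ and the first terms of
$\tilde W_3$ and $\tilde W_4$ are bounded. The other terms of
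$\tilde W_i$ are $O(|Q|^{-o_i/2})$, where
\begin{equation}\label{Eq:Orders}
\begin{split}
o_3&=\mu(\zeta)+g(2\zeta-\ell)-g(2\zeta+2\ell)-g(3\ell),\\
o_4&=\mu(\zeta)+g(\zeta-5\ell)-g(\zeta+\ell)-g(6\ell),\\
o_5&=\tfrac12g(\zeta+3\ell)+\tfrac12g(\zeta-\ell)-g(\zeta+\ell)-g(2\ell),\\
o_6&=\tfrac12\mu(\zeta)+g(\zeta-2\ell)-g(\zeta+\ell)-g(3\ell),\\
o_7&=\tfrac12\mu(\zeta)+\tfrac12\mu(-\zeta)+g(\ell)-g(2\ell)-g(3\ell),
\end{split}
\end{equation}
and $\mu(\zeta)=g(2\zeta+4\ell)-g(2\zeta)-g(\zeta+2\ell)+g(\zeta)$. By
\eqref{Eq:Squares} at $v=0$, the $o_i$ are unchanged if $g$ is replaced
by $B$ throughout.

For example, take the type I model with $(T,T')=(7,5)$ and $z_0=0$, so
that $\ell=9/28$. At the height $a=4$ we find $o_7=1/7$, and $W_7$ grows
like $e^{\kappa/7}$. As $W_7^2$ is the product of two opposite
off-diagonal entries, no diagonal change of basis removes this
divergence. Yet Theorem \ref{Thm:Main}, with $s=3$, $a=b=4$ and $L=2$,
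shows that the three eigenvalues of $A$ tend to $1$, $w$ and $w^2$.

\section{Half-lattice paths}\label{Sec:Half}

\subsection{Specification}

We recall the definitions of \cite{BMW1}. Let $t\in\frac12\ZZ$ with
$t\ge2$, and let $1\le a\le t$ and $1\le b<t$ be integers. A half-lattice
path $\hat h=(\hat h_0,\hat h_{1/2},\hat h_1,\dots)$ has steps
$\pm\frac12$, heights between $1$ and $t$, and valleys only at integer
heights. It starts at $a$, and eventually oscillates between $b$ and
$b+\frac12$. Its unnormalised weight is half the sum of the positions at
which it does not change direction. Its weight $\widehat{wt}(\hat h)$ is
obtained by subtracting the corresponding quantity for the path that goes
directly from $a$ to $b$.

Setting $a_j=\hat h_j$ for integer $j$ identifies the half-lattice paths
that oscillate from position $L$ onwards with the restricted paths for
$T=t+\frac12$.

\begin{theorem}\label{Thm:Half}
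Take the model with $T=t+\frac12$, $T'=2t$ and $z_0=\frac12$, which is of
type II if $t\in\ZZ$ and of type I otherwise. Let $s=2b$. In the ordered
limit, the restricted CTM tends to the diagonal matrix whose entry at
$\hat h$ is $w^{\Delta(a)-\Delta(b)+\widehat{wt}(\hat h)}$.
\end{theorem}

Together, Theorems \ref{Thm:Main} and \ref{Thm:Half} recover the
character formulas of \cite{BMW1} and their trinomial finitizations
\cite{BMW2}.

\subsection{Unrestricted sums}

For a path with steps $\sigma_j=a_j-a_{j-1}$, define
\[
E=\sum_{j=1}^LjH(\sigma_j,\sigma_{j+1}),\qquad
H(\sigma,\sigma')=
\begin{cases}0&\text{if }(\sigma,\sigma')=(1,-1),\\
\frac12(|\sigma|+|\sigma'|)&\text{otherwise.}\end{cases}
\]
The following sum is of a standard kind; compare \cite{WPSN,BMW2}.

\begin{lemma}\label{Lem:Sum}
The sum of $q^E$ over all unrestricted paths with $a_0=b+d$ and
$a_L=a_{L+1}=b$ is $q^{d^2/2}U(L,d)$.
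\end{lemma}

\Proof
Let $Y^\sigma_L(i,k)$ be the sum of $q^E$ over the step sequences with
$\sigma_{L+1}=\sigma$ that have $i$ up steps and $k$ down steps among
$\sigma_1,\dots,\sigma_L$. We claim that
\[
Y_L^0=q^{(i^2+k^2)/2}\tri L{i,k},\qquad Y_L^{1}=q^{L/2}Y^0_L,\qquad
Y_L^{-1}=q^{L/2-i}Y_L^0 .
\]
This holds for $L=0$. On summing over $\sigma_L$, the inductive step for
$\sigma\in\{0,1\}$ and that for $\sigma=-1$ become the two $q$-Pascal
rules
\begin{align*}
\tri L{i,k}&=q^{L-i}\tri{L-1}{i-1,k}+\tri{L-1}{i,k}+q^{L-i-k}\tri{L-1}{i,k-1}\\
&=\tri{L-1}{i-1,k}+q^i\tri{L-1}{i,k}+q^{L-k}\tri{L-1}{i,k-1}.
\end{align*}
Now sum $Y^0_L(i,k)$ over $k-i=d$.
\cqfd

\subsection{The ordered limit for small $\lambda$}

\begin{lemma}\label{Lem:Small}
Let $0<\ell\le\frac1{10}$. Suppose that every height $a'$ visited by the
paths satisfies $\frac12+2\ell\le z_{a'}\le1-\ell$, with
$z_{a'}\le1-2\ell$ if a flat step occurs there. Suppose also that each
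neighbour of a height with a flat step either satisfies the first of
these conditions or is a zero of $S$. Then $\tilde A$ tends to the
diagonal matrix with entries $w^{E+(a-b)/2}$.
\end{lemma}

\Proof
Under these conditions $\mu(\zeta)=10\ell e$. Reading off the slopes of
$g$ in \eqref{Eq:Orders} gives
\[
o_3=(e-3)\ell,\qquad o_5=-2\ell,\qquad o_6=(2e-3)\ell,\qquad o_7=-4\ell .
\]
A summand of $\tilde W_4$ whose $S$ factor vanishes is absent. Otherwise
$o_4=-2\ell$ for $e=1$, and $o_4\le-10\ell+12\ell-6\ell$ for $e=-1$. So
all these terms tend to $0$.

By \eqref{Eq:Asym}, the remaining terms give $\tilde W_1\to w$ and
$\tilde W_4\to1$. They also give $\tilde W_2\to w$ and
$\tilde W_3\to w^{-1}$ for $e=1$, and $\tilde W_2\to1$ and
$\tilde W_3\to w^2$ for $e=-1$. In each case, the exponent of $w$ is
$H(\sigma,\sigma')+\frac12(\sigma'-\sigma)$, where $\sigma$ and $\sigma'$
are the two steps. Finally, $X_j$ occurs $j$ times in \eqref{Eq:CTM}, and
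$\sum_jj(\sigma_{j+1}-\sigma_j)=a-b$.
\cqfd

\noindent\emph{Proof of Theorem \ref{Thm:Half}: }
Here $\ell=1/4T$ and $z_{a'}=\frac12+a'/2T$, so Lemma \ref{Lem:Small}
applies. By \eqref{Eq:Conj} and \eqref{Eq:Window}, the limit of $A$ is
diagonal, with exponents $\Delta(a)-\Delta(b)+E-\frac12(a-b)^2$.

The path $\hat h$ is straight at $j-\frac12$ exactly when
$\sigma_j\ne0$. It is straight at $j\ge1$ exactly when
$(\sigma_j,\sigma_{j+1})$ is one of $(1,1)$, $(1,0)$, $(0,-1)$ and
$(-1,-1)$; let $\iota_j$ be the indicator of this event. The unnormalised
weight is therefore
\begin{align*}
\sum_jj\bigl(\tfrac12\iota_j+\tfrac14|\sigma_j|+\tfrac14|\sigma_{j+1}|\bigr)
&=\sum_jj\bigl(H(\sigma_j,\sigma_{j+1})+\tfrac14(\sigma_j-\sigma_{j+1})\bigr)\\
&=E+\tfrac14(b-a).
\end{align*}
The direct path has $E=\frac12(a-b)^2$, and so
$\widehat{wt}(\hat h)=E-\frac12(a-b)^2$.
\cqfd

\section{Cancellation of poles}\label{Sec:Mirrors}

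\subsection{Description}

In this section, $[x]$ is $\theta_1(\pi x)$ or $\ang x$, and
$[\ell][2\ell][3\ell]\ne0$. The function $\vt$ is one of the even
functions met above, or equals $[x]$. Thus $G$ is entire, and its zeros
are the half-periods at which $\vt$ does not vanish.

We first remove the square roots. Give a flat step at height $a$ the
factor $(-1)^a/r_ar_{a-1}$. Give a step between $a$ and $a+1$ a factor
whose square is $(-1)^a/([\ell]r_a^2S_a^{1/2}S_{a+1}^{1/2})$. Conjugate
each $X_j$ by the product of these factors along the path. We regard
$X_j$ as acting on functions $f$ of paths, and write $\pi\to\pi'$ for the
coefficient of $f(\pi')$ in $(X_jf)(\pi)$. The diagonal weights are
unchanged, and the others become
\begin{align*}
(a,a,a+e)\to(a,a+e,a+e):&& M_5&=-\rho\,\frac{[v]\,\vt(\zeta-\ell)}{[2\ell]\,\vt(\zeta+\ell)},\\
(a,a,a)\to(a,a+e,a):&& M_6&=\frac{[v]\,\vt(\zeta-\ell)\,\vt(\zeta-2\ell+v)}{[\ell][3\ell]\,G(\zeta)\,\vt(\zeta+\ell)},\\
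(a,a+e,a)\to(a,a,a):&& M_6'&=-\frac{[\ell][v]\,G(\zeta+2\ell)\,\vt(\zeta-2\ell+v)}{[3\ell]\,\vt(\zeta-\ell)\,\vt(\zeta+\ell)},\\
(a,a+e,a)\to(a,a-e,a):&& M_7&=\tau R(\zeta)\,\frac{\vt(\zeta+\ell)}{\vt(\zeta-\ell)} .
\end{align*}
All weights are now functions of $\zeta$ alone, and we write
$W_3(\zeta)$, $M_6(\zeta)$ and so on.

Three of the apparent poles are removable.
\begin{itemize}
\item Suppose $[2\zeta+2\ell]=0$ but $\vt(\zeta+\ell)\ne0$. After moving
this half-period to the origin, $G$ is odd and $R(-\ell)=1$. The two
residues in $W_3$ then cancel.
\item At a zero of $G(z_a)$, moved to the origin, the two summands of
$W_4$ have the form $h(z_a)$ and $h(-z_a)$. Their simple poles cancel.
\item The $((a,a,a),(a,a+1,a))$ entry of \eqref{Eq:Inv} expresses $W_4$
through the other weights. So $W_4$ has no pole along $[6\ell]=0$.
\end{itemize}

The remaining poles are located as follows. Call $m\in\ZZ$ a \emph{site
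mirror} if $G(z_m)=0$, and $m\in\ZZ+\frac12$ a \emph{link mirror} if
$\vt(z_m)=0$, where $z_m=z_0+2\ell m$. We consider two situations.
\begin{enumerate}
\item[(A)] There is exactly one mirror $m$, it has $z_m=0$, and
$m\ne b\pm\frac12$.
\item[(B)] The parameters are those of Theorem \ref{Thm:Main}.
\end{enumerate}
In (B), the coprimality conditions show that the set of mirrors is
$T\ZZ$. Each has $z_m\in\frac12\ZZ$, and the weights have period $1$ in
$\zeta$. In both situations, replace $z_a$ by $z_a+\delta$ for all $a$.
Reflection in a mirror then takes the weights at $\delta$ to those at
$-\delta$.

The mirrors divide the line into chambers. Choose a closed chamber
containing $b$, and fold every height into it. To a height that is not a
mirror, attach $y=\delta$ or $y=-\delta$ according as this takes an even
or odd number of reflections. A \emph{contact} of a path is a site on a
site mirror, or a step both of whose ends are at distance $\frac12$ from
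the same link mirror. Deleting the contacts cuts the path into
\emph{segments}, on each of which $y$ is constant. A path is determined
by its folded image and by one variable $y=\pm\delta$ for each segment.
The variable of the segment containing the last site, if there is one,
equals $\delta$. The others are arbitrary.

Consider functions of $\delta$ and of the paths whose initial height has
a given folded image. Call such a function \emph{regular} if, on each
folded path, it is a polynomial in the variables $y$ whose coefficients
are holomorphic at $\delta=0$. Since $y^2=\delta^2$, regularity is
preserved by the following operations:
\begin{enumerate}
\item[(R1)] multiplying by a holomorphic function of the variables, or
setting two variables equal;
\item[(R2)] multiplying by $y\,\mathbf 1_{y=y'}$, which equals
$\frac12(y+y')$;
\item[(R3)] replacing $f(y)$ by $(f(y)-f(-y))/y$.
\end{enumerate}

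\begin{lemma}\label{Lem:Regular}
In situations \textup{(A)} and \textup{(B)}, each $X_j$ maps regular
functions to regular functions.
\end{lemma}

The matrix $X_L$ multiplies by $W_2$ or $W_4$ at the height $b$. These
are holomorphic because $b\pm\frac12$ is not a mirror. For $j<L$, we
examine $X_jf$ according to the folded image of $(a_{j-1},a_j,a_{j+1})$.
The exceptional triples are treated in the next three subsections. On
every other triple the weights are holomorphic, and (R1) suffices. We
measure heights and $z$ from the mirror concerned. In (B), this changes
at most the signs of $M_6$ and $M_6'$, and only at a site mirror.

\subsection{Proof of regularity (i): site mirrors}

Here $\vt$ is even and $G$ is odd. A site at folded height $h$ with
variable $y$ has $z=2\ell h+y$. There are three exceptional triples.

Take $(1,0,1)$, with variables $y$ and $y'$ on its two sides. If
$y\ne y'$, the path is straight and $X_jf=W_1f$. If $y=y'$, the weights
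have $\zeta=-2\ell-y$. Then $M_6'$, $M_7$ and $W_3-W_1$ all vanish at
$y=0$, because $G(\zeta+2\ell)$ does. So (R2) applies.

On $(0,0,0)$, we have $X_jf=W_4f+\sum_{y=\pm\delta}M_6(y)f(y)$, where
$f(y)$ is the value on $(0,1,0)$. Here $W_4$ is holomorphic, and $M_6$
has at most a simple pole at $y=0$. So (R3) applies.

On $(0,1,0)$, the weight $M_6'(y)$ is holomorphic. The polar parts of
$W_3(y)$ and $M_7(y)$ are those of $\tau G(2\ell)/G(y)$ and its negative.
They multiply $f(y)$ and $f(-y)$, so (R3) applies again.

\subsection{Proof of regularity (ii): link mirrors}\label{Sec:Link}

Here $\vt(x)=[x]$, $G$ is even, and $G(\ell)=[2\ell]/[\ell]$. A site at
folded height $\frac12$ with variable $y$ has $z=\ell+y$. A contact is a
flat step if its two variables agree, and crosses the mirror otherwise.

Take $(\frac12,\frac12,\frac32)$ or its reverse, with variables $y$ and
$y'$. If $y\ne y'$, then $X_jf=W_1f$. If $y=y'$, the weights are
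$W_2(\ell+y)$ and $M_5(\ell+y)$. At $y=0$, these equal $W_1$ and $0$. So
(R2) applies.

On $(\frac12,\frac32,\frac12)$, the weight $W_3(\ell+y)$ is holomorphic.
The values of $f$ on $(\frac12,\frac12,\frac12)$ with variables $(y,y,y)$
and $(y,-y,y)$ have the coefficients $M_6'(\ell+y)$ and $M_7(\ell+y)$.
Their polar parts are those of $\tau[\ell]G(3\ell)/[y]$ and its negative.
So (R3), applied to the middle variable, deals with this case.

\subsection{Proof of regularity (iii): two successive contacts}

It remains to consider $(\frac12,\frac12,\frac12)$, with variables
$(y',y,y'')$. We display only the dependence of $f$ on $y$. If
$y''=-y'$, the weights $W_2$ and $M_5$ give $X_jf=Kf$, where
\[
(Kf)(y)=\frac{\rho}{[y]}\Bigl([y+v]f(y)-\frac{[v][2\ell+y]}{[2\ell]}f(-y)\Bigr).
\]
By (R3), $K$ preserves regularity.

Suppose that $y''=y'$, and put $x=-y'$. Thus $y=x$ is the path that
crosses twice, and $y=-x$ is the flat path. In this order, the weights
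among these two paths form the matrix
\[
K'=\begin{pmatrix}W_3(x-\ell)&M_6'(x-\ell)\\ M_6(x-\ell)&W_4\end{pmatrix}.
\]
The two rows also involve the value of $f$ on
$(\frac12,\frac32,\frac12)$, with coefficients $M_7(x-\ell)$ and
$M_6(\ell-x)$. Both equal $\tau[x]/[2\ell]+O(x^2)$. This contribution is
therefore $x$ times a polynomial in $y$ with coefficients holomorphic in
$x$. Call any such function \emph{negligible}. By (R2), it now suffices
to show that $(K'-K)1$ and $(K'-K)y$ are negligible. By continuity, we
may take $v$ to be generic.

Let $D(x)$ be the logarithmic derivative of $[x]$. Put
$\gamma=\rho[v]/[0]'$ and $\eta=G'(\ell)/G(\ell)-D(3\ell-v)$. Expansion in
$x$ gives
\[
K=\gamma\begin{pmatrix}x^{-1}+D(v)&-x^{-1}-D(2\ell)\\
x^{-1}-D(2\ell)&-x^{-1}+D(v)\end{pmatrix}+O(x).
\]
We claim that
\begin{equation}\label{Eq:KK}
K'-K=\gamma\eta\begin{pmatrix}1&-1\\1&-1\end{pmatrix}+O(x).
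\end{equation}
For all but the $(2,2)$ entry, this follows by expanding the formulas for
$W_3$, $M_6'$ and $M_6$.

For the last entry, let $(k_{ij})$ denote either $K$ or $K'$. In both
cases, $k_{12}$ has a simple pole, and the ratio $k_{21}/k_{12}$ is
independent of $v$. In the $(1,2)$ entry of \eqref{Eq:Inv}, the path
$(\frac12,\frac32,\frac12)$ contributes $O(1)$ for $K'$, and is absent
for $K$. Hence
\[
k_{21}(-v)+k_{22}(-v)=-\frac{k_{12}(-v)}{k_{12}(v)}
\bigl(k_{11}(v)-k_{21}(v)\bigr)+O(x).
\]
Each of the two factors on the right has a finite value at $x=0$, which
is the same for $K$ and $K'$. This proves \eqref{Eq:KK}.

It follows from \eqref{Eq:KK} that $(K'-K)y$ is negligible. It also
follows that $(K'-K)1$ is $\beta(v)y$ plus a negligible function, with
$\beta(v)$ independent of $x$. Now use \eqref{Eq:Inv} once more. By
Section \ref{Sec:Link} and the estimate above, the term that passes
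through $(\frac12,\frac32,\frac12)$ is negligible. Thus $K'(v)K'(-v)1$
and $K(v)K(-v)1$ differ by a negligible function. The constant term of
$K(v)y$ at $x=0$ is $2\gamma$. Comparing constant terms gives
$2\gamma\,\beta(-v)=0$, so that $\beta=0$. This completes the proof of
Lemma \ref{Lem:Regular}.
\cqfd

\subsection{Consequences for traces}

For $k\ge0$, let $Z_k(a')$ be the trace of $A^k$ on the unrestricted
paths from $a'$ to $b$. It vanishes unless $|a'-b|\le L$.

\begin{lemma}\label{Lem:Traces}
In situation \textup{(A)}, each $Z_k(a')$ is holomorphic at $\delta=0$.
In situation \textup{(B)}, the trace of $A^k$ on the restricted paths is
the value at $\delta=0$ of
\begin{equation}\label{Eq:Alt}
\sum_{j\in\ZZ}\bigl(Z_k(a+2jT)-Z_k(-a-2jT)\bigr).
\end{equation}
\end{lemma}

\Proof
Let $y_0$ be the variable of the initial site. Let $\Lambda^\pm$ consist
of the restrictions of the regular functions to the paths with
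$y_0=\pm\delta$. Each is a free module over the germs of holomorphic
functions of $\delta$, with rank equal to the number of such paths. By
Lemma \ref{Lem:Regular}, each is stable under $A$. So the trace of $A^k$
on $\Lambda^\pm$ is holomorphic. In (A), every $Z_k(a')$ is one of these
traces. If $a'$ is the mirror, there is no $y_0$, and we use the module
of regular functions itself.

In (B), \eqref{Eq:Alt} is the trace on $\Lambda^+$ minus that on
$\Lambda^-$. On a folded path that has a contact, the two restrictions of
a regular function are polynomials in the remaining variables, and they
agree modulo $\delta$. A folded path without contacts occurs only for
$y_0=\delta$. We thus obtain a surjection
$\Lambda^+/\delta\Lambda^+\to\Lambda^-/\delta\Lambda^-$ that commutes
with every $X_j$. Its kernel consists of the functions supported on the
paths without contacts. These are the restricted paths, and $X_j$ acts on
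the kernel by the restricted weights at $\delta=0$.
\cqfd

\section{Continuation in the crossing parameter}\label{Sec:Cont}

\subsection{Unrestricted traces}

Let $\tilde Z_k(d)$ be the trace of $\tilde A^k$ on the unrestricted
paths from $b+d$ to $b$. Fix $w$, and put $P=Q^\ell$ and $V=Q^{z_b}$. We
now let $Q$, $P^{1/2}$ and $V^{1/2}$ be independent complex variables.
The formulas of Section \ref{Sec:Mirrors} show that $\tilde Z_k(d)$ is a
single-valued meromorphic function of them. Define real numbers $\bar\ell$
and $\bar z$ by $|P|=|Q|^{\bar\ell}$ and $|V|=|Q|^{\bar z}$. Let $\Omega$
be the connected Reinhardt domain on which $0<|Q|<1$ and
$(\bar\ell,\bar z)$ lies in the open trapezoid
\[
\Theta=\{\,0<\bar\ell<\tfrac13,\quad\bar\ell<\bar z<1-\bar\ell\,\}.
\]

\begin{lemma}\label{Lem:Holo}
The function $\tilde Z_k(d)$ is holomorphic on $\Omega$.
\end{lemma}

\Proof
The functions $\ang\ell$, $\ang{2\ell}$, $\ang{3\ell}$ and
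$\ang{z_b\pm\ell}$ do not vanish on $\Omega$. So a polar divisor must be
a component of the locus on which some given $m\ne b\pm\frac12$ is a
mirror. At a generic point of this component, $m$ is the only mirror.
Moving $z_m$ to the origin multiplies $\tilde A$ by a constant, by
Section \ref{Sec:Gauge}. We are then in situation (A), and Lemma
\ref{Lem:Traces} shows that there is no pole. A meromorphic function with
no polar divisor is holomorphic.
\cqfd

\begin{lemma}\label{Lem:Limit}
Let $k\ge1$, and fix $(\bar\ell,\bar z)\in\Theta$. As $Q\to0$, uniformly
in the phases of the variables,
\[
\tilde Z_k(d)\to q^{d(d+1)/2}\,U(L,d)\big|_{q=w^k}.
\]
\end{lemma}

\Proof
By Lemma \ref{Lem:Holo}, there is an absolutely convergent Laurent
expansion
\[
\tilde Z_k(d)=\sum_n c_n\,Q^{n_0}P^{n_1}V^{n_2}
\]
on $\Omega$, with $n_0\in\ZZ$ and $n_1,n_2\in\frac12\ZZ$. The monomial
indexed by $n$ has modulus $|Q|^{\nu_n}$, where
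$\nu_n=n_0+n_1\bar\ell+n_2\bar z$.

Let $o(\bar\ell,\bar z)$ be the maximum of $0$ and the quantities
\eqref{Eq:Orders}, taken over the heights within distance $L$ of $b$ and
over both signs $e$. This function is continuous on the closure of
$\Theta$. The trace is a finite sum of products of $N=kL(L+1)/2$ weights.
Hence, for $(\bar\ell,\bar z)$ outside finitely many lines,
$\tilde Z_k(d)=O(|Q|^{-No/2})$ as $Q\to0$, uniformly in the phases.
Cauchy's estimate then shows that
\begin{equation}\label{Eq:Cauchy}
c_n\ne0\quad\Longrightarrow\quad\nu_n\ge-\tfrac12N\,o(\bar\ell,\bar z).
\end{equation}
By continuity, \eqref{Eq:Cauchy} holds on the whole closure of $\Theta$.

We claim that $o=0$ at the four vertices of $\Theta$. At $(0,0)$ and
$(0,1)$, every quantity in \eqref{Eq:Orders} vanishes. At
$(\frac13,\frac13)$ and $(\frac13,\frac23)$, every $\zeta$ lies in
$\frac13\ZZ$. We evaluate \eqref{Eq:Orders} with $B$ in place of $g$,
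noting that $B$ is $0$ on $\ZZ$ and $\frac29$ on the rest of
$\frac13\ZZ$. Then $B(2\zeta)=B(\zeta)$, so $\mu=0$. It follows that
$o_3=o_4=o_6=o_7=0$ and $o_5\le\frac29-B(\frac23)=0$, which proves the
claim.

Thus, if $c_n\ne0$, the affine function $\nu_n$ is non-negative at the
vertices of $\Theta$. Unless $n=0$, it is therefore positive throughout
$\Theta$. By dominated convergence, $\tilde Z_k(d)\to c_0$ at every point
of $\Theta$.

To find $c_0$, take $z_b=\frac34$, and take $\ell$ so small that Lemma
\ref{Lem:Small} applies to all the unrestricted paths. Then
$c_0=\sum w^{k(E+d/2)}$, and Lemma \ref{Lem:Sum} evaluates this sum.
\cqfd

\subsection{Restricted traces}

\noindent\emph{Proof of Theorem \ref{Thm:Main}: }
By \eqref{Eq:Window}, the parameters of the model lie in $\Omega$, with
$(\bar\ell,\bar z)=(\ell,z)$. Here $V=-Q^z$ in type I, and $V=Q^z$ in
type II. In particular, each term of \eqref{Eq:Alt} is holomorphic at
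$\delta=0$. For $k\ge1$, combining \eqref{Eq:Conj}, Lemma
\ref{Lem:Limit} and \eqref{Eq:Window} shows that, in the ordered limit,
\[
Z_k(a')\to q^{\Delta(a')-\Delta(b)}\,U(L,a'-b)\big|_{q=w^k}.
\]
The same formula holds for $k=0$, where both sides count paths. We have
\begin{align*}
\Delta(a+2jT)-\Delta(a)&=j^2TT'+j(T'a-Ts),\\
\Delta(-a-2jT)-\Delta(a)&=(jT+a)(jT'+s).
\end{align*}
Write $\chi_{a,s}(L)=\sum_nm_nq^n$ and $w_n=w^{\Delta(a)-\Delta(b)+n}$.
Lemma \ref{Lem:Traces} now shows that the restricted CTM satisfies
\begin{equation}\label{Eq:Powers}
\Tr A^k\to\sum_nm_nw_n^k\qquad\text{for all }k\ge0 .
\end{equation}
By Newton's identities, the characteristic polynomial of $A$ converges,
and hence so do its roots. The sequences $(x^k)_{k\ge0}$ for distinct
complex numbers $x$ are linearly independent. So \eqref{Eq:Powers} forces
the limiting roots to be the $w_n$, with multiplicities $m_n$.
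\cqfd

\section{Discussion}

Theorem \ref{Thm:Main} extends the CTM calculation of \cite{WPSN} to the
non-unitary models, as \cite{FB} extends that of \cite{ABF}. The
half-lattice paths enter twice. They label the eigenvalues of the models
with $\lambda=\pi/(4t+2)$, and their unrestricted generating function
determines the spectrum for every other $\lambda$ in the range.

Two further steps, standard in the physics literature, lead from these
results to statements about the infinite lattice. We have not made them
rigorous. First, Baxter's argument, in the form \cite[(5.2)]{WPSN}, turns
Theorem \ref{Thm:Main} into local height probabilities for
$0<u<3\lambda$. These are proportional to
$S_a\,q^{\Delta(a)}\chi^{T,T'}_{a,s}(q)$, with
$q=e^{-12\pi\lambda/\epsilon}$.

Second, the inversion method \cite[(4.4)]{WPSN} gives a singular free
energy proportional to the $(\pi/3\lambda)$th power of the nome. In
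type I, this corresponds to a perturbing field of weight
$1-3\ell=3T'/4T-\frac12$. That is the weight of $\phi_{2,1}$ if $T'>T$,
and of $\phi_{1,2}$ if $T'<T$. In type II, the face weights depend only
on the square of the nome. The perturbing field then has weight
$1-6\ell=6p/p'-2$, which is that of $\phi_{1,5}$. For the models of
Theorem \ref{Thm:Half}, these are the perturbations anticipated in
\cite{BMW1}.

Our argument does not cover the column $s=T'/2$ in type I, where $z_b$
lies on the boundary of $\Theta$. Nor does it cover $\lambda\ge\pi/3$,
which is separated from $\Omega$ by the poles at $[3\ell]=0$. When the
weights diverge, it determines the spectrum without describing the
eigenvectors. It would be interesting to find a basis in which the CTM
itself converges in those cases.

\begin{thebibliography}{99}

\bibitem{AB}
G.E. Andrews and R.J. Baxter,
\emph{Lattice gas generalization of the hard hexagon model. III.
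$q$-Trinomial coefficients},
J. Stat. Phys. {\bf47} (1987) 297--330.

\bibitem{ABF}
G.E. Andrews, R.J. Baxter and P.J. Forrester,
\emph{Eight-vertex SOS model and generalized Rogers-Ramanujan-type
identities},
J. Stat. Phys. {\bf35} (1984) 193--266.

\bibitem{Bax}
R.J. Baxter,
\emph{Exactly Solved Models in Statistical Mechanics}
(Academic Press, London), 1982.

\bibitem{BMP}
A. Berkovich, B.M. McCoy and P.A. Pearce,
\emph{The perturbations $\phi_{2,1}$ and $\phi_{1,5}$ of the minimal
models $M(p,p')$ and the trinomial analogue of Bailey's lemma},
Nucl. Phys. {\bf B519} (1998) 597--625.

\bibitem{BMW1}
O. Blondeau-Fournier, P. Mathieu and T.A. Welsh,
\emph{Half-lattice paths and Virasoro characters},
arXiv:1109.0578.

\bibitem{BMW2}
O. Blondeau-Fournier, P. Mathieu and T.A. Welsh,
\emph{A quartet of fermionic expressions for $M(k,2k\pm1)$ Virasoro
characters via half-lattice paths},
arXiv:1705.06775.

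\bibitem{FPV}
G.Z. Feh\'er, P.A. Pearce and A. Vittorini-Orgeas,
\emph{One-dimensional sums and finitized characters of $2\times2$ fused
RSOS models},
arXiv:1804.03332.

\bibitem{FV}
G. Felder and A. Varchenko,
\emph{Resonance relations for solutions of the elliptic QKZB equations,
fusion rules, and eigenvectors of transfer matrices of restricted
interaction-round-a-face models},
arXiv:math/9901111.

\bibitem{FB}
P.J. Forrester and R.J. Baxter,
\emph{Further exact solutions of the eight-vertex SOS model and
generalizations of the Rogers-Ramanujan identities},
J. Stat. Phys. {\bf38} (1985) 435--472.

\bibitem{JM}
P. Jacob and P. Mathieu,
\emph{A new path description for the $\M(k+1,2k+3)$ models and the dual
$\mathcal Z_k$ graded parafermions},
J. Stat. Mech. (2007) P11005.

\bibitem{KMN}
S.-J. Kang, M. Kashiwara, K.C. Misra, T. Miwa, T. Nakashima and
A. Nakayashiki,
\emph{Affine crystals and vertex models},
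Int. J. Mod. Phys. {\bf A7}, Suppl. 1A (1992) 449--484.

\bibitem{Kun}
A. Kuniba,
\emph{Exact solution of solid-on-solid models for twisted affine Lie
algebras $A^{(2)}_{2n-1}$ and $A^{(2)}_{2n}$},
Nucl. Phys. {\bf B355} (1991) 801--821.

\bibitem{Roche}
Ph. Roche,
\emph{On the construction of integrable dilute ADE models},
Phys. Lett. {\bf B285} (1992) 49--53.

\bibitem{Soe}
W. Soergel,
\emph{The combinatorics of Harish-Chandra bimodules},
J. Reine Angew. Math. {\bf429} (1992) 49--74.

\bibitem{WNS}
S.O. Warnaar, B. Nienhuis and K.A. Seaton,
\emph{New construction of solvable lattice models including an Ising
model in a field},
Phys. Rev. Lett. {\bf69} (1992) 710--712.

\bibitem{WPSN}
S.O. Warnaar, P.A. Pearce, K.A. Seaton and B. Nienhuis,
\emph{Order parameters of the dilute A models},
J. Stat. Phys. {\bf74} (1994) 469--531; arXiv:hep-th/9305134.

\bibitem{Zam}
A.B. Zamolodchikov,
\emph{Integrable field theory from conformal field theory},
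Adv. Stud. Pure Math. {\bf19} (1989) 641--674.

\end{thebibliography}
\end{document}
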